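\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathbb E}
\newcommand{\es}{\mathrm e}

\title{The final size of the square-free process in the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The square-free process examines the edges of the $d$-dimensional hypercube in a uniformly random order and keeps each edge that does not complete a $4$-cycle. We prove that, with probability tending to $1$, it keeps $(1+o(1))(\frac13\log d)^{1/3}d^{2/3}2^{d-1}$ edges. This proves a conjecture of Johnson and Pinto and determines the leading constant. We also show that the final maximum degree is $(2+o(1))d/\log_2 d$, which is far above the average degree.
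\end{abstract}

\section{Introduction}

Let $Q_d$ be the graph on $\mathbb F_2^d$ in which two vectors are adjacent when they differ in one coordinate, and call its $4$-cycles \textbf{squares}. The \textbf{square-free process}, also known as the $Q_2$-free process, starts from the empty graph on $\mathbb F_2^d$. It repeatedly adds an edge of $Q_d$, chosen uniformly among the new edges that do not complete a square. It stops at a maximal square-free subgraph $G_\infty$, whose number of edges we denote by $M$.

The corresponding $H$-free process in the complete graph $K_n$ goes back to Erd\H os, Suen and Winkler \cite{ESW}. For strictly $2$-balanced $H$, Bollob\'as and Riordan \cite{BR} and Osthus and Taraz \cite{OT} located the final size up to logarithmic factors. Bohman \cite{B} found its order for triangles, and Bohman and Keevash \cite{BK} proved a general lower bound which they conjectured to be tight. Picollelli \cite{P} gave the matching upper bound for $C_4$. Longer cycles were treated in \cite{P2,W}, and a recent preprint \cite{H} covers all strictly $2$-balanced graphs. For triangles the leading constant is known \cite{BK2,FGM}.

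Johnson and Pinto \cite{JP} introduced the process in the hypercube. Maximality alone says little here, since maximal square-free subgraphs of $Q_d$ can have $O(2^d)$ edges \cite{JP2} or $\Omega(d2^d)$ edges. Johnson and Pinto proved that $M=\Omega(d^{2/3}2^d)$ with high probability\footnote{\textbf{With high probability} (\textbf{w.h.p.}) means with probability tending to $1$ as $d\to\infty$. Logarithms are natural unless a base is shown.}. From a differential equations heuristic they conjectured that the true order is $(\log d)^{1/3}d^{2/3}2^d$. We know of no published improvement of their lower bound, and of no published upper bound of smaller order than $d2^d$.

The process is the random greedy independent set algorithm in the hypergraph of squares, but the published results on that algorithm do not decide the conjecture. The lower bound of Bennett and Bohman \cite{BB} requires the degree to be at least a fixed power of the number of vertices, whereas here it is logarithmic. The analysis of Nie and Verstra\"ete \cite{NV} requires large girth, and every $3$-cube produces short cycles. Schillewaert and Verstra\"ete \cite{SV} recently showed that sparse regular hypergraphs, a class containing ours, have \emph{some} maximal independent set of the predicted size. They use a different algorithm and note that the upper bound for the greedy one is open.

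Our main result determines almost all of the final degrees.

\begin{theorem}\label{thm:main}
For every fixed $\ep>0$, w.h.p.\ all but at most $2^d/d$ vertices of $G_\infty$ have degree $(1\pm\ep)(\frac13\log d)^{1/3}d^{2/3}$.
\end{theorem}

\noindent The conjecture of Johnson and Pinto follows, together with its constant.

\begin{corollary}\label{cor:size}
With high probability, $M=(1+o(1))(\frac13\log d)^{1/3}d^{2/3}2^{d-1}$.
\end{corollary}

\noindent In $K_n$ the upper bounds are proved by bounding the maximum degree. In the hypercube the exceptional vertices of Theorem \ref{thm:main} really occur.

\begin{theorem}\label{thm:max}
With high probability, $\Delta(G_\infty)=(2+o(1))\,d/\log_2 d$.
\end{theorem}

Both upper bounds rest on the idea of Picollelli \cite{P}, which has precursors in \cite{BR,OT}. Once two neighbors of $v$ in the host graph have another common neighbor in the process, they can never both be joined to $v$. It is therefore enough to show, by a union bound, that every large candidate neighborhood acquires such a pair while the process can still be analyzed. To obtain the sharp constant we include in the union bound the times at which $v$ receives its edges, and we control errors by averaging them over neighboring edges. Both steps are in the spirit of the work on the triangle-free process in \cite{BK2,FGM}. Since Theorem \ref{thm:max} rules out estimates that hold at every vertex of $Q_d$, we work in a small quotient of the cube and transfer the conclusion by a coupling.

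Section \ref{sec:process} sets up the process, states three lemmas, and deduces Theorem \ref{thm:main} and Corollary \ref{cor:size} from them. Section \ref{sec:prelim} collects preliminary estimates. The three lemmas are proved in Sections \ref{sec:traj}, \ref{sec:cover} and \ref{sec:local}, and Theorem \ref{thm:max} is proved in Section \ref{sec:max}.

\section{The square-free process}\label{sec:process}

\subsection{Definitions and notation}

Throughout, $d$ is sufficiently large. Put
\[
\lambda=(d-1)^{1/3},\qquad \omega=\exp(\sqrt{\log d}),\qquad \kappa(t)=\frac{\exp(t^3)}{\lambda},\qquad \eta(t)=\omega\sqrt{\kappa(t)}.
\]
Define $T$ by $\kappa(T)=\omega^{-4}$, and let $k=dT/\lambda$. Then
\[
T^3=(1+o(1))\log\lambda,\qquad k=(1+o(1))(\tfrac13\log d)^{1/3}d^{2/3},
\]
and $\kappa\omega\le\eta\le1/\omega$ on $[0,T]$. We write $a\lesssim b$, or $a=O^*(b)$, if $|a|\le(\log d)^Cb$ for an absolute constant $C$. Note that $\omega$ exceeds every fixed power of $\log d$.

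Let $R=\lceil\log^3d\rceil$. Let $U$ be a maximal subspace of $\mathbb F_2^d$ whose nonzero vectors all have weight at least $3R$, and let $\Gamma$ be the quotient graph $Q_d/U$. By maximality every vector is within distance $3R-1$ of $U$, so $\Gamma$ has at most $d^{3R}=\exp(O(\log^4d))$ vertices. Balls of radius $R+2$ in $Q_d$ map isomorphically to balls in $\Gamma$, and we use the language of the cube inside them. Until Section \ref{sec:max}, the host graph is $\Gamma$ unless we say otherwise. An event holds \textbf{with very high probability} (\textbf{w.v.h.p.}) if it fails with probability $\exp(-\Omega(\log^5d))$. This allows union bounds over edges of $\Gamma$ and over pairs of edges.

We run the process in continuous time. Each edge has an independent Poisson clock of intensity $\kappa(t)$, and $G(t)$ is the graph at time $t$. An edge is \textbf{present} if it belongs to $G(t)$. Otherwise it is \textbf{open} if it can be added without completing a square, and \textbf{closed} if not. An edge is added when its clock rings while it is open. Run in $Q_d$, this is the square-free process.

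Every edge lies in $d-1$ squares, and two edges lie in at most one common square. Distinct edges $e,f$ in a common square are \textbf{linked}, written $e\sim f$, and the other two edges of that square are the \textbf{sides} of the link. Two open linked edges \textbf{conflict} if both sides are present. For open $e$, let $C(e)$ be the set of edges in conflict with $e$. Adding $e$ closes exactly the edges of $C(e)$. If $F$ depends on the state of the process and $h$ is open, $\nabla_hF$ denotes the change in $F$ caused by adding $h$.

\subsection{The lower bound}

We expect an edge to be present at time $t$ with probability about $t/\lambda$, and open with probability about $\exp(-t^3)$. For $t\in[0,T]$ and $u\in[0,2T]$ define
\[
z_e(t,u)=\begin{cases}1&\text{if $e$ is present,}\\ (u-t)\kappa(t)&\text{if $e$ is open,}\\ 0&\text{if $e$ is closed,}\end{cases}
\qquad y_e(t)=\partial_uz_e(t,u)=\kappa(t)\mathbf 1[e\text{ is open}].
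\]
For $u\ge t$, one should think of $z_e(t,u)$ as a forecast of the probability that $e$ is present at time $u$. We abbreviate $z_e=z_e(t,t+1)\in\{1,\kappa,0\}$, so that $|z_e(t,u)|\le2Tz_e$ and $y_e\le z_e$. For a link $ef$ with sides $g,g'$, put
\[
\ell(e,f)=z_gz_{g'},\qquad \ell'(e,f)=z_g+z_{g'},\qquad x_{ef}(t,u)=y_f(t)z_g(t,u)z_{g'}(t,u).
\]
Our main variable is
\[
X_e(t,u)=\sum_{f\sim e}x_{ef}(t,u).
\]
It is a polynomial of degree at most $2$ in $u$, and $X_e(0,u)=3u^2$. If $e$ is open, then $X_e(t,t)=\kappa|C(e)|$ is the rate at which $e$ is closed. We write $\delta_e(t)=X_e(t,t)-3t^2$.

Let $N_e(t,u)$ be the sum of the jumps of $X_e(\cdot,u)$ up to time $t$ caused by edges $h\ne e$, minus the compensator $\int_0^t\kappa\sum_{h\ne e}\nabla_hX_e(s,u)\,ds$. We stop it when $e$ ceases to be open. It is a martingale in $t$ and a polynomial of degree at most $2$ in $u$. For distinct edges $e,h$, put
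\[
\Sigma_2(e,h)=\sum_{e\sim f\sim h}\ell(e,f)\ell'(f,h),\qquad
\Sigma_3(e,h)=\sum_{e\sim f\sim g\sim h}\ell(e,f)\ell(f,g)\ell(g,h),
\]
where in $\Sigma_3$ consecutive links must lie in different squares.

Let $\tau$ be the minimum of $T$ and the infimum of the times at which one of the following fails.
\begin{itemize}
\item[(E1)] $|X_e(t,u)-3u^2|\le\eta(t)$ for all open $e$ and all $u\in[0,2T]$.
\item[(E2)] $|N_e(t,u)|\le\eta(t)$ for all $e$ and all $u\in[0,2T]$.
\item[(E3)] $\Sigma_2(e,h)\le\omega$ and $\Sigma_3(e,h)\le\omega$ for all distinct $e,h$.
\end{itemize}

\begin{lemma}\label{lem:traj}
With very high probability, $\tau=T$. Moreover, for each fixed integer $n\ge1$, w.v.h.p.\ every vertex has degree $(1\pm1/\log d)jk/n$ in $G(jT/n)$ for all $1\le j\le n$.
\end{lemma}

\subsection{The upper bound: proofs of Theorem \ref{thm:main} and Corollary \ref{cor:size}}

Fix a vertex $v$. A pair $P$ of edges at $v$ lies in a unique square. We call the edges of $P$ its \textbf{inner} edges, and the other two edges of the square its \textbf{outer} edges. As in \cite{P}, we say that $P$ is \textbf{covered} when its two endpoints other than $v$ have a common neighbor besides $v$, that is, when both outer edges are present. No square-free supergraph of the current graph contains a covered pair.

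At time $u$ a pair should be covered with probability about $(u/\lambda)^2$. The next lemma bounds the probability that many pairs all escape this.

\begin{lemma}\label{lem:cover}
Let $\mathcal P$ be a set of pairs of edges at $v$, and give each $P\in\mathcal P$ a deadline $u_P\in[0,T]$. Let $\mathcal E$ be the event that every $P\in\mathcal P$, at time $u_P$, is uncovered and has an inner edge that is not present. Then
\[
\Pr\big(\mathcal E\text{ and }\tau=T\ \big|\ \text{the clocks of the edges at }v\big)\le\exp\Big(-(1-T\omega^{-1/2})\sum_{P\in\mathcal P}\frac{u_P^2}{\lambda^2}\Big).
\]
\end{lemma}

\noindent The last lemma takes us back to the cube.

\begin{lemma}\label{lem:local}
The processes in $Q_d$ and $\Gamma$ can be coupled so that, with probability at least $1-\exp(-\log^2d)$, they agree at time $T$ on the ball of radius $2$ about $0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
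Fix $0<\ep<1$, let $n=\lceil4/\ep^2\rceil$, and put $t_j=jT/n$. Let $A$ be the set of edges of $G(T)$ at $v$. Call $v$ \textbf{sealed} if $A\cup K$ contains a pair covered at time $T$ for every set $K$ of $\lceil\ep k\rceil$ edges at $v$ outside $A$. A sealed vertex has degree at most $|A|+\ep k$ in every square-free supergraph of $G(T)$.

We first show that in $\Gamma$ the vertex $v$ is sealed w.v.h.p. Suppose that the conclusions of Lemma \ref{lem:traj} hold, but that some $K$ witnesses that $v$ is not sealed. Let $A_j$ be the set of edges at $v$ added during $(t_{j-1},t_j]$. Its size $a_j$ is $(1+o(1))k/n$. Let $\mathcal P$ consist of
\begin{itemize}
\item the pairs with one edge in $A_j$ and the other in $A_1\cup\dots\cup A_{j-1}$, with deadline $t_{j-1}$, for $2\le j\le n$;
\item the pairs in $A\cup K$ that meet $K$, with deadline $T$.
\end{itemize}
Then the event $\mathcal E$ of Lemma \ref{lem:cover} holds. Since $a_1+\dots+a_{j-1}=(1+o(1))dt_{j-1}/\lambda$ and $d/\lambda^3=1+o(1)$,
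\begin{equation}\label{eq:cost}
\sum_{P\in\mathcal P}\frac{u_P^2}{\lambda^2}=\frac kn\sum_{j=1}^nt_{j-1}^3+\Big(\ep+\frac{\ep^2}2\Big)kT^3+o(kT^3).
\end{equation}

We take a union bound over $A_1,\dots,A_n,K$. There are at most $d^n$ choices for the sizes $a_j$. The clock of each edge of $A_j$ must ring during $(t_{j-1},t_j]$, which has probability at most $T\kappa(t_j)$, and
\[
\binom d{a_j}(T\kappa(t_j))^{a_j}\le\Big(\frac{\es k\exp(t_j^3)}{a_j}\Big)^{a_j}\le\big(3n\exp(t_j^3)\big)^{a_j}.
\]
The number of choices for $K$ is at most $(\es d/(\ep k))^{|K|}\le\lambda^{|K|}=\exp(\ep kT^3+o(kT^3))$. By Lemma \ref{lem:cover} and \eqref{eq:cost}, the total probability is at most
\[
\exp\Big(\frac kn\sum_{j=1}^n(t_j^3-t_{j-1}^3)-\frac{\ep^2}2kT^3+o(kT^3)\Big)=\exp\Big(\Big(\frac1n-\frac{\ep^2}2+o(1)\Big)kT^3\Big),
\]
which is at most $\exp(-\ep^2kT^3/5)$. Thus w.v.h.p.\ $v$ is sealed and $|A|=(1\pm1/\log d)k$.

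These two properties depend only on the ball of radius $2$ about $v$. By Lemma \ref{lem:local} and symmetry, each vertex of $Q_d$ has them with probability at least $1-2\exp(-\log^2d)$. By Markov's inequality, w.h.p.\ all but $2^d/d$ vertices of $Q_d$ have them. Each such vertex has degree $(1\pm2\ep)k$ in $G_\infty$. As $\ep$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:size}]
The exceptional vertices of Theorem \ref{thm:main} contribute at most $2^d=o(k2^d)$ to the degree sum.
\end{proof}

The proof does not use how edges are chosen after time $T$. So w.h.p.\ \emph{every} square-free subgraph of $Q_d$ containing the graph at time $T$ has $(1+o(1))k2^{d-1}$ edges.

\section{Preliminaries}\label{sec:prelim}

Estimates on drifts and jumps below refer to times $t<\tau$. At such times (E1) and (E3) give, for distinct open edges $e,e'$,
\begin{equation}\label{eq:basic}
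\begin{gathered}
|\delta_e|\le\eta,\qquad \kappa|C(e)|\le4T^2,\qquad |C(e)\cap C(e')|\le\Sigma_2(e,e')\le\omega,\\
\kappa\sum_{f\sim e,\ f\text{ open}}\ell(e,f)=X_e(t,t+1)\le4T^2,\qquad \sum_{f\sim e}|x_{ef}(t,u)|\lesssim1.
\end{gathered}
\end{equation}

\subsection{Drifts and martingales}

The \textbf{drift} of a quantity $F$ is $\D F=\partial_tF+\kappa\sum_h\nabla_hF$, where $\partial_t$ is the derivative between jumps and $h$ runs over the open edges. Then $F(t)-F(0)-\int_0^t\D F$ is a martingale. We write $\D^eF$ for the same expression with $h=e$ omitted. As long as $e$ is open, $F(t)-F(0)-\int_0^t\D^eF$ equals the martingale formed by the compensated jumps at edges $h\ne e$.

For open $f$ and $z=z_f(t,u)$ we have $\D z=(3t^2z-\kappa)+\kappa(1-z)-\kappa|C(f)|z$. This and its derivative in $u$ give
\begin{equation}\label{eq:single}
\D z_f(t,u)=-(\delta_f+\kappa)z_f(t,u),\qquad \D y_f=-(\delta_f+\kappa)y_f\qquad(f\text{ open}).
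\end{equation}
If $f$ is not open, both quantities are constant.

We use Freedman's inequality \cite{F} in continuous time \cite{vdG}. If a martingale $N$ has $N(0)=0$, jumps of size at most $b$, and predictable quadratic variation at most $V$, then $\Pr(\sup|N|\ge a)\le2\exp(-a^2/(2V+2ab))$.

\begin{lemma}\label{lem:mart}
Let $N$ be a compensated sum of jumps, stopped at a stopping time at most $T$. Suppose that before this time $|\nabla_hN|\le b(t)$ for all $h$ and $\kappa\sum_h(\nabla_hN)^2\le w(t)$. Suppose also that each of $b,w$ has the form $c\kappa(t)^\alpha$ with $0\le\alpha\le2$ and $c>0$ independent of $t$. Then w.v.h.p.\ $|N(t)|\lesssim b(t)+\sqrt{w(t)}$ for all $t\le T$.
\end{lemma}

\begin{proof}
Let $s$ be $T$ or one of the $O(\log d)$ times in $[0,T]$ at which $\lambda\kappa$ is a power of $2$. Apply Freedman's inequality on $[0,s]$ with $a=(b(s)+\sqrt{Tw(s)})\log^6d$. Between consecutive values of $s$, the functions $b$ and $w$ grow by a factor of at most $4$.
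\end{proof}

We also use interpolation. If a polynomial has degree at most $2$ in each of one or two variables, then on $[0,2T]$ it and its first derivatives are bounded by a constant times its largest absolute value with the variables in $\{0,T,2T\}$.

\subsection{A density claim}

Here we deal with (E3). Let $m=\lceil\log^5d\rceil$. We start with a bound on the probability of a small configuration, of the kind used in \cite{BK,BB}.

\begin{lemma}\label{lem:moment}
If $F$ is a set of at most $6m$ edges, then at time $\tau$ we have $\E\prod_{f\in F}z_f\le2(2T/\lambda)^{|F|}$.
\end{lemma}

\begin{proof}
Let $\Pi=\prod_{f\in F}z_f(t,2T)$, which is at least $\prod_{f\in F}z_f$. Once $\Pi$ vanishes it stays zero, so assume $\Pi>0$. Let $F_0$ be the set of open edges of $F$. Then
\[
\partial_t\Pi=\Pi\sum_{f\in F_0}\Big(3t^2-\frac\kappa{z_f(t,2T)}\Big).
\]
Adding $f\in F_0$ increases $\Pi$ by at most $\Pi/z_f(t,2T)$. Adding an edge outside $F$ that conflicts with a member of $F_0$ makes $\Pi$ vanish. By \eqref{eq:basic} and inclusion--exclusion, there are at least $\sum_{f\in F_0}|C(f)|-|F|^2\omega$ such edges. Hence
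\[
\D\Pi\le(|F|\eta+|F|^2\kappa\omega)\Pi\le\Pi/(2T).
\]
So $\exp(-t/(2T))\Pi$, stopped at $\tau$, is a supermartingale. Its initial value is $(2T/\lambda)^{|F|}$.
\end{proof}

Fix distinct edges $e,h$, and expand each factor $\ell'$ in $\Sigma_2(e,h)$ into its two summands. Every term of $\Sigma_2(e,h)$ or $\Sigma_3(e,h)$ is then a product of weights $z_g$ of sides along a chain $e=f_0\sim\dots\sim f_j=h$, where $j\in\{2,3\}$. Let $\sigma_1,\dots,\sigma_j$ be the squares of the chain. If any chain exists, the smallest subcube $S$ containing $e$ and $h$ has dimension at most $4$. For a direction $i$ that is not a direction of $S$, let $H_i$ be the half of the cube that contains $S$ and has constant $i$th coordinate. We call $i$ a \textbf{free direction} of the chain if some $\sigma_a$ is not contained in $H_i$. Only $O(1)$ terms have a given set of free directions.

\begin{claim}\label{clm:free}
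A term has at most two free directions. For any set $I$ of its free directions, its factors include $z_g$ for at least $3|I|$ distinct edges $g$ not contained in $\bigcap_{i\in I}H_i$.
\end{claim}

\begin{proof}
Let $i$ be free, and let $\sigma_a$ and $\sigma_b$ be the first and last squares not contained in $H_i$. They contain the edges $f_{a-1}$ and $f_b$ of $H_i$, respectively. So each has $i$ as one of its directions and has no other edge in $H_i$. It follows that $a<b$, and that no side of the $a$th or $b$th link is contained in $H_i$.

The squares $\sigma_a$ and $\sigma_b$ are different. If $(a,b)=(1,j)$ this is because $e\ne h$, and otherwise it is required in the definition of $\Sigma_3$. For $j=2$ they share only $f_1$, so all three factors of the term are distinct and lie outside $H_i$. For $j=3$ they share at most one edge, so their links have at least three distinct sides. This proves the case $|I|=1$.

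The index $a$ determines $i$, as the direction of $\sigma_a$ other than that of $f_{a-1}$. Similarly $b$ determines $i$. Since $a<b\le3$, there are at most two free directions. If there are two, say $i$ and $i'$, we may assume that $(a,b)=(1,2)$ for $i$ and $(a,b)=(2,3)$ for $i'$. The first two links then have four distinct sides outside $H_i$. The two sides of the third link lie in $H_i$ but not in $H_{i'}$. This gives six edges.
\end{proof}

\begin{lemma}\label{lem:chains}
With very high probability, $\Sigma_2(e,h)<\omega$ and $\Sigma_3(e,h)<\omega$ at time $\tau$ for all distinct $e,h$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be either sum at time $\tau$, and expand $\Sigma^m$ over sequences of $m$ terms. Call a free direction of a term \textbf{new} if it is free in no earlier term. If $i$ is new, all earlier chains lie in $H_i$. By Claim \ref{clm:free}, a sequence with $\nu$ new directions in total therefore has factors $z_g$ for at least $3\nu$ distinct edges. All factors are at most $1$, so Lemma \ref{lem:moment} bounds the expectation of the product by $2(8T^3/(d-1))^\nu$. There are at most $d$ choices for a new direction and at most $2m$ for an old one. Hence, for an absolute constant $C$,
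\[
\E\Sigma^m\le2\big(C(1+2m+16T^3)^2\big)^m\le(\omega/\es)^m.
\]
Markov's inequality and a union bound over $e,h$ complete the proof.
\end{proof}

\subsection{One-step changes}

For distinct open edges $e,h$, let $J_e(h)=\max_{u\in[0,2T]}\sum_{f\sim e}|\nabla_hx_{ef}(t,u)|$. We set $\ell(e,h)=\ell'(e,h)=0$ if $e$ and $h$ are not linked.

\begin{lemma}\label{lem:jumps}
For distinct open edges $e,h$,
\begin{equation}\label{eq:J}
J_e(h)\lesssim\min\{\ell(e,h),\kappa\ell'(e,h)\}+\kappa\sum_{g\in C(h),\ g\sim e}\ell(e,g).
\end{equation}
Consequently,
\begin{equation}\label{eq:Jbounds}
J_e(h)\lesssim\kappa\omega\qquad\text{and}\qquad\kappa\sum_{h\ne e}J_e(h)\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma$ be a square containing $e$. Its three terms $x_{ef}$ are $O^*(\prod_{g\in\sigma\setminus e}z_g)$, and they vanish unless $\sigma\setminus e$ contains an open edge.

If $h\notin\sigma$, these terms change only when $h$ closes some $g\in\sigma\setminus e$. They then drop to zero from size $O^*(\kappa\ell(e,g))$.

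If $h\in\sigma$, adding $h$ closes no edge of $\sigma$, because $e$ is not present. Beforehand the terms are $O^*(\kappa\ell(e,h))$. Afterwards they are $O^*(\ell(e,h))$ and vanish unless a side of $eh$ is open, in which case $\ell(e,h)\le\kappa\ell'(e,h)$. This proves \eqref{eq:J}.

The sum in \eqref{eq:J} is at most $\Sigma_2(e,h)$, which gives the first bound in \eqref{eq:Jbounds}. Summing \eqref{eq:J} over $h$ and using \eqref{eq:basic} gives
\[
\kappa\sum_{h\ne e}J_e(h)\lesssim\sum_{g\sim e,\ g\text{ open}}\kappa\ell(e,g)\big(1+\kappa|C(g)|\big)\lesssim1.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:drift}
If $e$ is open and $\sigma$ is the square of a link $ef$, then
\[
\D^ex_{ef}(t,u)=-x_{ef}(t,u)\sum_{g\in\sigma\setminus e,\ g\text{ open}}\delta_g+O\big(\kappa\omega|x_{ef}(t,u)|\big).
\]
\end{lemma}

\begin{proof}
Apply the product rule and \eqref{eq:single} to the three factors of $x_{ef}$. This gives the main term with an error of at most $3\kappa|x_{ef}|$. Omitting $h=e$ costs at most another $3\kappa|x_{ef}|$. It remains to correct for edges $h\ne e$ that change more than one factor. Such an edge is not in $\sigma$, since $e$ is not present, so it conflicts with two edges of $\sigma\setminus e$. By \eqref{eq:basic} there are at most $3\omega$ such edges, and each alters the drift by at most $2\kappa|x_{ef}|$.
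\end{proof}

\section{Proof of Lemma \ref{lem:traj}}\label{sec:traj}

If $\tau<T$, then by right-continuity one of the quantities in (E1)--(E3) is at least its stated bound at time $\tau$. Lemma \ref{lem:chains} excludes this for (E3). We now exclude it for (E2) and (E1).

\subsection{The martingale term}

By \eqref{eq:Jbounds}, Lemma \ref{lem:mart} applies to $N_e(\cdot,u)$, stopped at $\tau$, with both $b$ and $w$ of size $O^*(\kappa\omega)$. Use it for $u\in\{0,T,2T\}$ and interpolate. We find that w.v.h.p., for all $e$, $t\le\tau$ and $u\in[0,2T]$,
\begin{equation}\label{eq:N}
|N_e(t,u)|\lesssim\sqrt{\kappa\omega}=\eta\,\omega^{-1/2}.
\end{equation}
In particular, (E2) holds strictly at time $\tau$.

For $e$ open at time $t\le\tau$, define the remainder
\[
Y_e(t,u)=X_e(t,u)-3u^2-N_e(t,u)=\int_0^t\D^eX_e(s,u)\,ds.
\]
If $f$ is open, the three terms of $X_e$ from the square of the link $ef$ sum to
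\[
\Psi_{ef}(s,u)=\partial_u\big[(u-s)x_{ef}(s,u)\big].
\]
If $f$ is not open, this expression is zero. So Lemma \ref{lem:drift} and \eqref{eq:basic} give
\begin{equation}\label{eq:volterra}
Y_e(t,u)=-\int_0^t\sum_{f\sim e}\Psi_{ef}(s,u)\big(N_f(s,s)+Y_f(s,s)\big)\,ds+O^*(\kappa(t)\omega).
\end{equation}
The feedback in \eqref{eq:volterra} can amplify an error by a factor of about $\exp(t^3)$, so inserting \eqref{eq:N} directly would not take us to time $T$. We need the terms $N_f$ to cancel on average.

\subsection{The averaged martingale term}

Put
\[
W_e(t,r,u)=\sum_{f\sim e}x_{ef}(t,u)N_f(t,r).
\]

\begin{lemma}\label{lem:W}
With very high probability, $|W_e(t,r,u)|\lesssim\kappa(t)\omega^2$ whenever $t\le\tau$, $e$ is open at time $t$, and $r,u\in[0,2T]$.
\end{lemma}

\begin{proof}
By interpolation we may fix $r,u\in\{0,T,2T\}$. Only open edges $f$ contribute to $W_e$, and $W_e=0$ at time $0$. For open $f$ we have $\nabla_fN_f=0$ and $|\nabla_hN_f|\le J_f(h)\lesssim\kappa\omega$ for $h\ne f$.

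\emph{Drift.} The product rule gives
\[
\D^eW_e=\sum_fN_f\,\D^ex_{ef}+\sum_fx_{ef}\,\D^eN_f+\kappa\sum_{h\ne e}\sum_f\nabla_hx_{ef}\,\nabla_hN_f.
\]
The first sum is $O^*(\eta^2)=O^*(\kappa\omega^2)$ by Lemma \ref{lem:drift}, (E2) and \eqref{eq:basic}. Since $\D N_f=0$, we have $\D^eN_f=-\kappa\nabla_eN_f$, so the second sum is $O^*(\kappa^2\omega)$. The third is $O^*(\kappa\omega)$ by \eqref{eq:Jbounds}. As $\kappa$ is increasing, $\int_0^t\D^eW_e=O^*(\kappa(t)\omega^2)$.

\emph{Jumps.} For open $h\ne e$,
\[
|\nabla_hW_e|\lesssim\eta J_e(h)+I(h),\qquad\text{where}\qquad I(h)=\sum_{f\sim e,\ f\text{ open},\ f\ne h}\kappa\ell(e,f)J_f(h).
\]
By \eqref{eq:basic} and \eqref{eq:Jbounds}, $I(h)\lesssim\kappa\omega$ and $\kappa\sum_hI(h)\lesssim1$. We claim that
\begin{equation}\label{eq:I}
I(h)\lesssim\kappa^2\omega\qquad\text{if }h\notin C(e)\cup\{e\}.
\end{equation}
Indeed, \eqref{eq:J} gives
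\[
I(h)\lesssim\kappa^2\Sigma_2(e,h)+\kappa^2\sum_{f,g}\ell(e,f)\ell(f,g),
\]
where the sum is over $e\sim f\sim g$ with $f\ne h$ open and $g\in C(h)$. In each term $\ell(g,h)=1$, and $g\ne e$ because $h\notin C(e)$. The links $fg$ and $gh$ lie in different squares, because the sides of $gh$ are present and $f$ is not. So the terms in which $ef$ and $fg$ lie in different squares sum to at most $\Sigma_3(e,h)$. In every other term, $e,f,g$ are distinct edges of one square, and $\ell(e,f)=\ell(e,g)$ since $f$ and $g$ are both open. Each $g$ allows at most two such $f$, so these terms sum to at most $2\Sigma_2(e,h)$. Now (E3) gives \eqref{eq:I}.

Thus every jump at an edge $h\ne e$ is $O^*(\kappa\omega)$. Treating the edges of $C(e)$ separately,
\[
\kappa\sum_{h\ne e}(\nabla_hW_e)^2\lesssim\eta^2\kappa\omega+\kappa^2\omega+\kappa|C(e)|(\kappa\omega)^2\lesssim\kappa^2\omega^3.
\]
Stop the compensated sum of these jumps at $\tau$ or when $e$ ceases to be open. By Lemma \ref{lem:mart} it is w.v.h.p.\ $O^*(\kappa\omega^{3/2})$. Adding the drift proves the lemma.
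\end{proof}

\subsection{Analytic considerations}

Assume \eqref{eq:N} and the conclusion of Lemma \ref{lem:W}. By interpolation,
\[
\sum_f\Psi_{ef}(s,u)N_f(s,s)=\partial_u\big[(u-s)W_e(s,s,u)\big]=O^*(\kappa(s)\omega^2).
\]
Let $\rho(s)$ be the maximum of $|Y_f(s,s)|$ over open $f$, or $0$ if no edge is open. Then \eqref{eq:volterra} yields
\begin{equation}\label{eq:Y}
|Y_e(t,u)|\le B\kappa(t)+\int_0^t\sum_f|\Psi_{ef}(s,u)|\,\rho(s)\,ds
\end{equation}
for some $B\lesssim\omega^2$. We always have $\sum_f|\Psi_{ef}(s,u)|\lesssim1$. When $u=t\ge s$ all the $\Psi_{ef}$ are nonnegative, and (E1) gives the sharper bound
\[
\sum_f\Psi_{ef}(s,t)=X_e(s,t)+(t-s)\,\partial_uX_e(s,t)\le3t^2+6t(t-s)+1/T.
\]
Put $\xi(t)=\int_0^t(t-s)\rho(s)\,ds$, so that $\xi'(t)=\int_0^t\rho$. Taking $u=t$ in \eqref{eq:Y} shows that
\[
\xi''\le B\kappa+(3t^2\xi)'+\xi'/T
\]
almost everywhere on $[0,\tau]$. Integrating gives $\xi'\le BT\kappa+(3t^2+1/T)\xi$. Hence the derivative of $\xi\exp(-t^3-t/T)$ is at most $BT/\lambda$, and so $\xi\le\es BT^2\kappa$. It follows that $\xi'\lesssim\kappa\omega^2$. Returning to \eqref{eq:Y}, for all $u\in[0,2T]$ we have
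\[
|Y_e(t,u)|\lesssim\kappa\omega^2=\eta^2\le\eta/\omega.
\]
Together with \eqref{eq:N}, this shows that (E1) holds strictly at time $\tau$. Therefore w.v.h.p.\ $\tau=T$.

\subsection{Degrees}

Fix a vertex $v$ and $u=jT/n$. For $t\le u$ let $Z(t)=\sum_{f\ni v}z_f(t,u)$. Then $Z(0)=jk/n$, and $Z(u)$ is the degree of $v$ in $G(u)$. By \eqref{eq:single}, $|\D Z|\le2Z/\omega$. By \eqref{eq:basic},
\[
|\nabla_hZ|\le1+T\kappa|C(h)|\lesssim1,\qquad \kappa\sum_h|\nabla_hZ|\le\kappa\sum_{f\ni v,\ f\text{ open}}\big(1+T\kappa|C(f)|\big)\lesssim d.
\]
By Lemma \ref{lem:mart}, the martingale part of $Z$ is w.v.h.p.\ $O^*(\sqrt d)$. If also $\tau=T$, then
\[
\sup_{t\le u}|Z(t)-Z(0)|\le O^*(\sqrt d)+\frac{2T}\omega\sup_{t\le u}Z(t).
\]
Since $k\ge d^{2/3}$, this gives $Z(u)=(1\pm1/\log d)jk/n$. A union bound over $v$ and $j$ completes the proof of Lemma \ref{lem:traj}.\qed

\section{Proof of Lemma \ref{lem:cover}}\label{sec:cover}

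Condition on the clocks of the edges at $v$. The other clocks remain independent Poisson processes, $\tau$ remains a stopping time, and (E1) and (E3) hold before $\tau$ by definition. In this section $h$ ranges over the open edges not incident with $v$, and drifts are taken over these edges.

A \textbf{violation} occurs when some $P\in\mathcal P$ has both inner edges present, or both outer edges present, no later than $u_P$. Thus $\mathcal E$ is the event that no violation occurs. At time $t$, call $P$ \textbf{active} if $u_P>t$. Give an active pair with outer edges $f,f'$ the weight $z_f(t,u_P)z_{f'}(t,u_P)$, and let $S(t)$ be the total weight. Put
\[
\theta(t)=1-(T-t)\omega^{-1/2},\qquad \Phi(t)=\mathbf 1[\text{no violation by time }t]\exp(-\theta(t)S(t)).
\]
Then $\Phi(0)$ is the bound claimed in the lemma, and $\Phi(T)=1$ on $\mathcal E$. It suffices to show that $\Phi$, stopped at $\tau$, is a supermartingale. Assume that no violation has occurred so far.

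The weight of an uncovered pair tends to zero at its deadline, so $\Phi$ does not jump there. Next suppose that an edge at $v$ is added. It can close an outer edge of an active pair $P$ only through the square of $P$. In that case both inner edges of $P$ are now present, which is a violation. So additions at $v$ never increase $\Phi$.

It remains to bound the drift. Write $\zeta_P=(u_P-t)\kappa$. An active pair of positive weight has one of two types:
\begin{itemize}
\item type 1: one outer edge is present and one is open, and the weight is $\zeta_P$;
\item type 2: both outer edges are open, and the weight is $\zeta_P^2$.
\end{itemize}
Let $S_1,S_2$ be the total weights of the two types, and let $n_1$ be the number of pairs of type 1. Each edge is an outer edge of at most one pair.

Adding the open outer edge of a pair of type 1 causes a violation. Adding any other $h$ changes $S$ by $g_h-l_h$, where the gain $g_h$ and loss $l_h$ are as follows. If $h$ is an outer edge of a pair $P$ of type 2, then $g_h=\zeta_P-\zeta_P^2$, and otherwise $g_h=0$. (Such an $h$ does not close the other outer edge of $P$, since some inner edge of $P$ is not present.) The loss $l_h$ is the total weight of the active pairs with an outer edge in $C(h)$. We use these definitions for all $h$.

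\begin{claim}\label{clm:loss}
For every $h$ we have $l_h\lesssim\kappa\omega$.
\end{claim}

\begin{proof}
A pair with outer edges $f\in C(h)$ and $f'$ has weight at most $T^2\kappa z_{f'}$. Every outer edge joins a vertex at distance $1$ from $v$ to one at distance $2$. At most two outer edges meet $h$ in a vertex at distance $2$ from $v$. Since $h$ is not at $v$, at most two are opposite $h$ in a square. These contribute at most $4T^2\kappa$.

Any other outer edge $f$ linked to $h$ meets $h$ in a neighbor $v'$ of $v$, and $h$ has at most one such endpoint. Let $e=vv'$. Then $f'$ is a side of the link $fe$, so $z_{f'}\le\ell'(f,e)$. Also $\ell(h,f)=1$. So these pairs contribute at most $T^2\kappa\Sigma_2(h,e)\le T^2\kappa\omega$.
\end{proof}

Since $\partial_t\zeta_P=3t^2\zeta_P-\kappa$, we have
\[
\partial_tS+\kappa\sum_hg_h=3t^2(S_1+2S_2)-\kappa n_1-2\kappa S_2.
\]
By (E1) and Claim \ref{clm:loss},
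\[
\kappa\sum_hl_h\le(3t^2+\eta)(S_1+2S_2),\qquad \kappa\sum_hl_h^2\lesssim\kappa\omega S,\qquad \kappa\sum_hg_h^2\le2\kappa S.
\]
All $g_h$ and $l_h$ lie in $[0,1]$, and $0<\theta\le1$. Therefore
\[
\exp(\theta(l_h-g_h))-1\le\theta(l_h-g_h)+l_h^2+g_h^2.
\]
For the $n_1$ edges that cause a violation, the relative change in $\Phi$ is $-1$ and the right side above is nonnegative. Hence
\begin{align*}
\frac{\D\Phi}\Phi&\le-\theta'S-\theta\,\partial_tS-\kappa n_1+\kappa\sum_h\big(\theta(l_h-g_h)+l_h^2+g_h^2\big)\\
&\le-\omega^{-1/2}S-(1-\theta)\kappa n_1+O^*(S/\omega)\le0.
\end{align*}
This proves Lemma \ref{lem:cover}.\qed

\section{Proof of Lemma \ref{lem:local}}\label{sec:local}

Identify the balls of radius $R$ about $0$ in $Q_d$ and $\Gamma$. Use the same clocks for the edges inside this ball, and independent clocks elsewhere. We cut time into intervals so short that dependencies within each are subcritical, a standard device in random sequential adsorption (see \cite{Pen}). Let $L=\lceil20T^3\rceil$ and $s_i=iT/L$.

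In either process, call an edge an \textbf{$i$-candidate} if it is open at time $s_{i-1}$ and its clock rings during $(s_{i-1},s_i]$. Only these edges can be added during the interval. Call a square \textbf{$i$-critical} if each of its edges is an $i$-candidate or is present at time $s_{i-1}$. Join two $i$-candidates if they lie in a common $i$-critical square. A candidate can be rejected only through a critical square, so its fate is determined by the clocks and critical squares of its component. Let $\Lambda_i$ be this auxiliary graph for the process in $\Gamma$, with all other edges of $\Gamma$ included as isolated vertices.

Call an edge of $\Gamma$ \textbf{$i$-bad} if it is not inside the ball, or if at time $s_i$ it is present in exactly one of the two processes.

\begin{claim}\label{clm:bad}
If $i\ge1$ and $e$ is $i$-bad, then some edge in the $\Lambda_i$-component of $e$ is within two links of an $(i-1)$-bad edge.
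\end{claim}

\begin{proof}
Suppose not. Then all edges within two links of the component lie in the ball, and the two processes agree on them at time $s_{i-1}$. So every edge within one link of the component is an $i$-candidate in both processes or in neither. The component, its critical squares and its clocks are therefore the same in both. Hence the processes agree on $e$ at time $s_i$, a contradiction.
\end{proof}

A \textbf{trail} is a sequence of linked edges of $\Gamma$ formed in $L$ stages. Stage $i$ consists of at most two arbitrary links followed by a geodesic of $\Lambda_i$, possibly of length zero. A trail is \textbf{long} if its geodesics have total length at least $R/2$.

Suppose that the processes disagree at time $T$ on an edge in the ball of radius $2$. Repeated use of Claim \ref{clm:bad} gives a trail from a $0$-bad edge to that edge. The $0$-bad edges are those not inside the ball of radius $R$. One link changes the distance from $0$ to the farther endpoint by at most $1$. The trail thus has at least $R-1$ links, and it is long because $L=O(\log d)$.

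To count trails, condition on the history up to $s=s_{i-1}$ and assume that (E1) holds at time $s$. The open edges are $i$-candidates independently, each with probability at most $2(T/L)\kappa(s)\le\kappa(s)$. Consider a geodesic $e_0,\dots,e_j$ of $\Lambda_i$ whose links lie in squares $\sigma_1,\dots,\sigma_j$. The sets of candidates in $\sigma_a\setminus e_{a-1}$, for $1\le a\le j$, are pairwise disjoint, since otherwise the path could be shortened. By \eqref{eq:basic}, for every open $e$,
\[
\sum_{f\sim e,\ f\text{ open}}\frac{2T}L\,\kappa(s)\ell(e,f)\le\frac{8T^3}L\le\frac12.
\]
So the conditional expected number of geodesics of length $j$ from a given edge is at most $2^{-j}$.

Weight each trail by $(3/2)^j$, where $j$ is the total length of its geodesics. In each stage there are at most $16d^2$ choices for the arbitrary links, and the geodesics from a given edge have conditional expected total weight at most $\sum_j(3/4)^j=4$. Conditioning successively, the expected number of long trails that start at a given edge, counted only when $\tau=T$, is at most
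\[
(64d^2)^L(2/3)^{R/2}=\exp(-\Omega(\log^3d)).
\]
The process in $\Gamma$ and the event $\tau=T$ are invariant under translations, which split the edges into $d$ orbits of equal size. So the expected number of long trails that \emph{end} at a given edge is at most $d$ times this bound. The ball of radius $2$ has at most $d^2$ edges, and $\tau=T$ holds w.v.h.p.\ by Lemma \ref{lem:traj}. This proves Lemma \ref{lem:local}.\qed

\section{Proof of Theorem \ref{thm:max}}\label{sec:max}

We now work in $Q_d$. Give the edges independent uniform labels in $[0,1]$ and examine them in increasing order. For a threshold $p$, call an edge \textbf{early} if its label is at most $p$. An early edge is kept unless it lies in a square of early edges. Fix $0<\gamma<1/10$.

\subsection{The lower bound}

Take $p=d^{-1/2}$ and $k_0=\lfloor(2-\gamma)d/\log_2d\rfloor$. Consider the event that the early edges at $v$ are exactly those in the first $k_0$ directions, and that no pair of them has both outer edges early. On this event all $k_0$ edges are kept. Its probability is
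\[
p^{k_0}(1-p)^{d-k_0}(1-p^2)^{\binom{k_0}2}\ge2^{-(1-\gamma/2+o(1))d}.
\]
There are at least $2^d/(d+1)^4$ vertices at pairwise distance at least $5$, and their events are independent. So w.h.p.\ one of these events occurs.

\subsection{The upper bound}

Take
\[
p=d^{-1/2+\gamma},\qquad k_1=\Big\lceil\frac{(1+\gamma)d}{(1/2-\gamma)\log_2d}\Big\rceil,\qquad k_2=\Big\lceil\frac{\gamma d}{\log_2d}\Big\rceil,\qquad s=\lceil d^{1+\gamma}\rceil.
\]
A vertex has $k_1$ or more early edges with probability at most $(\es dp/k_1)^{k_1}=2^{-(1+\gamma-o(1))d}$. So w.h.p.\ no vertex does. We show that w.h.p.\ every vertex also keeps fewer than $2k_2$ edges that are not early.

Fix $v$, and let \textbf{layer $j$} consist of the edges joining vertices at distances $j-1$ and $j$ from $v$. Call an edge $vv'$ \textbf{heavy} if $v'$ has more than $2dp$ early edges in layer $2$. These events are independent for different $v'$, and each has probability at most $\exp(-dp/3)$ by Chernoff's bound. So, except with probability $2^d\exp(-k_2dp/3)$, fewer than $k_2$ edges at $v$ are heavy.

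Let $K$ be a set of $k_2$ edges at $v$. Call a pair in $K$ \textbf{promising} if both its outer edges are early. The number of promising pairs is binomial with mean $\binom{k_2}2p^2\ge2s$. It is therefore at least $s$ except with probability $\exp(-s/4)$.

Condition on the labels in layer $2$. Suppose that $K$ has no heavy edge and has at least $s$ promising pairs, and select $s$ of them. A square that avoids $v$ and contains an outer edge has two edges in layer $2$ and two in layer $3$. Call it a \textbf{threat} if its edges in layer $2$ are early and one of them is an outer edge of a selected pair. There are at most $4dps$ threats. A threat is \textbf{realized} if its edges in layer $3$ are also early, which has probability $p^2$.

Each threat involves at most two selected pairs. Each edge of layer $3$ lies in just two squares that contain a neighbor of $v$, so a threat shares an edge of layer $3$ with at most two other threats. Hence, if every selected pair has an outer edge in a realized threat, there are $j=\lceil s/6\rceil$ realized threats that are disjoint in layer $3$. This has probability at most
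\[
\frac{(4dp^3s)^j}{j!}\le(24\es dp^3)^j\le\exp(-s/6).
\]

These failure probabilities are small enough for a union bound over the at most $4^d$ choices of $v$ and $K$. Suppose that none of the failures occurs and that $v$ keeps $2k_2$ edges that are not early. Choose $k_2$ of them that are not heavy to form $K$. Some promising pair $P$ in $K$ has no outer edge in a realized threat. The square of $P$ itself is not early, because its inner edges are not. So neither outer edge of $P$ lies in a square of early edges, and both are kept. Thus $P$ is covered, contradicting that $G_\infty$ is square-free.

It follows that w.h.p.\ $k_0\le\Delta(G_\infty)\le k_1+2k_2$. Letting $\gamma\to0$ proves Theorem \ref{thm:max}.\qed

\begin{thebibliography}{99}

\bibitem{BB} P. Bennett and T. Bohman, A note on the random greedy independent set algorithm, \emph{Random Structures Algorithms} 49 (2016), 479--502.

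\bibitem{B} T. Bohman, The triangle-free process, \emph{Adv. Math.} 221 (2009), 1653--1677.

\bibitem{BK} T. Bohman and P. Keevash, The early evolution of the $H$-free process, \emph{Invent. Math.} 181 (2010), 291--336.

\bibitem{BK2} T. Bohman and P. Keevash, Dynamic concentration of the triangle-free process, \emph{Random Structures Algorithms} 58 (2021), 221--293.

\bibitem{BR} B. Bollob\'as and O. Riordan, Constrained graph processes, \emph{Electron. J. Combin.} 7 (2000), R18.

\bibitem{ESW} P. Erd\H os, S. Suen and P. Winkler, On the size of a random maximal graph, \emph{Random Structures Algorithms} 6 (1995), 309--318.

\bibitem{FGM} G. Fiz Pontiveros, S. Griffiths and R. Morris, The triangle-free process and the Ramsey number $R(3,k)$, \emph{Mem. Amer. Math. Soc.} 263 (2020).

\bibitem{F} D. A. Freedman, On tail probabilities for martingales, \emph{Ann. Probab.} 3 (1975), 100--118.

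\bibitem{vdG} S. van de Geer, Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes, \emph{Ann. Statist.} 23 (1995), 1779--1801.

\bibitem{JP} J. R. Johnson and T. Pinto, The $Q_2$-free process in the hypercube, \emph{Electron. J. Combin.} 27 (2020).

\bibitem{JP2} J. R. Johnson and T. Pinto, Saturated subgraphs of the hypercube, \emph{Combin. Probab. Comput.} 26 (2017), 52--67.

\bibitem{NV} J. Nie and J. Verstra\"ete, Randomized greedy algorithm for independent sets in regular uniform hypergraphs with large girth, \emph{Random Structures Algorithms} 59 (2021), 79--95.

\bibitem{OT} D. Osthus and A. Taraz, Random maximal $H$-free graphs, \emph{Random Structures Algorithms} 18 (2001), 61--82.

\bibitem{Pen} M. D. Penrose, Random parking, sequential adsorption, and the jamming limit, \emph{Comm. Math. Phys.} 218 (2001), 153--176.

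\bibitem{P} M. E. Picollelli, The final size of the $C_4$-free process, arXiv:1010.5208 (2010).

\bibitem{P2} M. E. Picollelli, The final size of the $C_\ell$-free process, \emph{SIAM J. Discrete Math.} 28 (2014).

\bibitem{SV} J. Schillewaert and J. Verstra\"ete, Maximal independent sets in set systems, arXiv:2611.20167 (2026).

\bibitem{W} L. Warnke, The $C_\ell$-free process, \emph{Random Structures Algorithms} 44 (2014), 490--526.

\bibitem{H} The maximum degree of $H$-free process, preprint, arXiv:2612.09053 (2026).

\end{thebibliography}

\end{document}
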